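\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\widehat{m}}

\begin{document}

\begin{abstract}
Kasatani showed that the Koornwinder-Macdonald polynomials with admissible
indices, specialized at $t^{k+1}q^{r-1}=1$, form a basis of the ideal of
$(BC)_n$-symmetric Laurent polynomials satisfying the wheel condition.
We give a short proof. The leading terms of the ideal are found by computing
the eigenvalues of one operator twice, first on monomials and then on a grid
of points. The duality relation, the evaluation formula and the degeneration
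to a root of unity are not needed. The argument also applies in type $A$.
\end{abstract}

\title[The wheel ideal of type $(BC)_n$]
{A Short Proof of the Basis Theorem for the Wheel Ideal of Type $(BC)_n$
at $t^{k+1}q^{r-1}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix integers $k\geq1$, $r\geq2$ and $n\geq k+1$, and put $m=\gcd(k+1,r-1)$.
Choose $\omega_1\in\C$ for which $\omega_1^{(r-1)/m}$ is a primitive $m$-th
root of unity. With an indeterminate $u$, we specialize $t$ and $q$ to
\begin{equation}\label{SPEC}
t=u^{(r-1)/m},\qquad q=\omega_1u^{-(k+1)/m}.
\end{equation}
Then, for integers $i$ and $j$,
\begin{equation}\label{RES}
t^iq^j=1\iff (i,j)\in\Z\cdot(k+1,r-1).
\end{equation}
A Laurent polynomial in $x_1,\ldots,x_n$ satisfies the \emph{wheel condition}
if it vanishes under the substitution
\begin{equation}\label{WHEEL}
x_{i+1}=tq^{s_i}x_i\qquad(1\leq i\leq k)
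\end{equation}
whenever $s_i\in\Z_{\geq0}$ and $s_1+\cdots+s_k\leq r-1$. A partition
$\lambda=(\lambda_1,\ldots,\lambda_n)$ is \emph{admissible} if
\[
\lambda_i-\lambda_{i+k}\geq r\qquad(1\leq i\leq n-k).
\]

Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} proved that the Macdonald
polynomials with admissible indices give a basis of the symmetric polynomials
satisfying the wheel condition. Let $W=\mathfrak{S}_n\ltimes(\Z_2)^n$ act by
permuting and inverting the variables, and let
$P_\lambda\in\C(t,q,a,b,c,d)[x_1^{\pm1},\ldots,x_n^{\pm1}]^W$ be the monic
Koornwinder-Macdonald polynomial \cite{Ko}. Our subject is the following
theorem of Kasatani \cite[Theorems 1.2 and 3.7]{Ka1}.

\begin{thm}\label{MAIN}
If $\lambda$ is admissible, then $P_\lambda$ has no pole at \eqref{SPEC}.
The specialized polynomials $P_\lambda$, with $\lambda$ admissible, form a
basis of the space of elements of
$\C(u,a,b,c,d)[x_1^{\pm1},\ldots,x_n^{\pm1}]^W$ satisfying the wheel
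condition. For each $M$, those with $\lambda_1\leq M$ form a basis of the
subspace of elements of degree at most $M$ in each variable.
\end{thm}

The proof in \cite{Ka1} has two independent halves. The first shows that
$P_\lambda$ satisfies the wheel condition. It counts orders of zeros and poles
in Sahi's duality relation \cite{Sa}, using the evaluation formula and the
commuting operators of van Diejen \cite{vD}. The second bounds the dimension
from above, by degenerating to $t=1$ and $q$ a root of unity and straightening
monomials in a dual space. This upper bound follows \cite{FJMM}, where the
first half is done by Pieri-type formulas and induction on $n$. The same
division into two estimates appears in \cite{KMSV} and \cite{Ka2}. The
nonsymmetric theory of type $(C_n^\vee,C_n)$ in \cite{Ka3} also uses duality
and evaluation, together with the double affine Hecke algebra.

Here one argument replaces both halves. Let $J$ be the ideal defined by the
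wheel condition. From a first order difference operator we build an operator
$B$ which preserves $J$. It is triangular on monomials, with diagonal entries
\[
e_\lambda=\prod_{i=1}^n(1-ab\,t^{n-i}q^{\lambda_i}).
\]
So its eigenvalues on $J$ are the $e_\lambda$ for which $\lambda$ is the
leading exponent of an element of $J$. The operator $B$ also acts triangularly
on the values of elements of $J$ at the grid points
$(at^{n-i}q^{\mu_i})_{1\leq i\leq n}$, with diagonal entries $e_\mu$. Such a
point is a common zero of $J$ exactly when $\mu$ is not admissible. So the
eigenvalues of $B$ on $J$ are also the $e_\mu$ with $\mu$ admissible.
Comparing the two lists shows that the leading exponents of $J$ are the
admissible partitions. A spectral projection then turns an element of $J$ with
leading exponent $\lambda$ into $P_\lambda$.

Several ingredients are borrowed. The difference operator, its action on the
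Koornwinder-Macdonald polynomials and its triangularity on the grid are due to
Rains \cite[Sections 3 and 5]{R}; the grid argument goes back to Knop and Sahi
\cite{KS}. The proof that $J$ is preserved is that of \cite[Lemma 3.1]{FJMM},
applied to Rains's operator. The closest precedent for Section~\ref{LEAD} is
Knop's proof of the extra vanishing theorem \cite[Section 4]{Kn}, which locates
eigenfunctions in a stable ideal by their values on a grid. The interpolation
theory in \cite{KS,Kn,R} is for non-resonant parameters. At \eqref{SPEC}, grid
points collide and the coefficients of the operator have poles on the grid.
The observation behind this paper is that these degeneracies occur only at
non-admissible points, where every element of $J$ vanishes anyway.

We reprove what we need from these papers. The only property of $P_\lambda$
taken from the literature is its characterization by triangularity and
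orthogonality.

\section{A difference operator and the Koornwinder-Macdonald polynomials}

In this section $t,q^{1/2},a,b,c,d$ are generic. Let $\pi_n$ be the set of
partitions $\lambda=(\lambda_1,\ldots,\lambda_n)$, and let $\hm_\lambda$ be the
sum of the monomials in the $W$-orbit of $x^\lambda$. We order $\pi_n$
lexicographically and write $\prec$ for this order. Each partition has finitely
many predecessors. The \emph{leading exponent} of a nonzero $W$-invariant
Laurent polynomial is the largest $\lambda$ such that $\hm_\lambda$ occurs in
it. An operator is \emph{triangular with diagonal $\theta_\lambda$} if it sends
each $\hm_\lambda$ to $\theta_\lambda\hm_\lambda$ plus a combination of the
$\hm_\nu$ with $\nu\prec\lambda$. We put
\[
y(\lambda)=(t^{n-1}q^{\lambda_1},t^{n-2}q^{\lambda_2},\ldots,q^{\lambda_n}),
\qquad
E_\lambda(z)=\prod_{i=1}^n\bigl(1-z\,y_i(\lambda)\bigr).
\]

For $\sigma\in\{\pm1\}^n$ write
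$x^\sigma=(x_1^{\sigma_1},\ldots,x_n^{\sigma_n})$. Rains's operator acts on a
$W$-invariant Laurent polynomial $f$ by
\begin{gather}
(A(\alpha,\beta)f)(x)=\sum_{\sigma\in\{\pm1\}^n}V_{\alpha,\beta}(x^\sigma)\,
f(q^{\sigma_1/2}x_1,\ldots,q^{\sigma_n/2}x_n),\label{OP}\\
V_{\alpha,\beta}(x)=\prod_{i}\frac{(1-\alpha x_i)(1-\beta x_i)}{1-x_i^2}
\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}.\nonumber
\end{gather}

\begin{lem}[{\cite[Lemma 3.1]{R}}]\label{TRI}
The operator $A(\alpha,\beta)$ preserves the $W$-invariant Laurent polynomials
with coefficients in $\C[t,q^{\pm1/2},\alpha,\beta]$. It is triangular with
diagonal $q^{-|\lambda|/2}E_\lambda(\alpha\beta)$.
\end{lem}

\begin{proof}
The sum \eqref{OP} is $W$-invariant. Its product with the Weyl denominator of
type $C_n$ is an anti-invariant Laurent polynomial, and so is divisible by that
denominator. This gives the first claim. Next expand in the region
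$x_1\gg\cdots\gg x_n\gg1$. Then $V_{\alpha,\beta}(x^\sigma)$ is the constant
$\prod_{i:\sigma_i=1}(-\alpha\beta t^{n-i})$ plus lexicographically lower
terms. Hence $A(\alpha,\beta)\hm_\lambda$ contains no monomial higher than
$x^\lambda$, and the coefficient of $x^\lambda$ is
$\prod_i(q^{-\lambda_i/2}-\alpha\beta t^{n-i}q^{\lambda_i/2})$.
\end{proof}

We recall the following from \cite{Ko}. The polynomial $P_\lambda$ is
$\hm_\lambda$ plus a combination of $\hm_\nu$ with $\nu$ below $\lambda$ in the
dominance order, so that $\nu\prec\lambda$. For generic real parameters with
$0<q,t<1$ and $|a|,|b|,|c|,|d|<1$, the $P_\lambda$ are pairwise orthogonal for
the positive definite form $\langle f,g\rangle=\int fg\,\Delta$. The integral
is over the torus $|x_i|=1$ with Haar measure, and
\[
\Delta=\prod_i
\frac{(x_i^{\pm2};q)_\infty}
{(ax_i^{\pm1},bx_i^{\pm1},cx_i^{\pm1},dx_i^{\pm1};q)_\infty}
\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}
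{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.
\]
Here $(z;q)_\infty=\prod_{l\geq0}(1-zq^l)$, and a product is taken over all
listed arguments and all choices of signs.

Put $(a',b',c',d')=(q^{1/2}a,q^{1/2}b,q^{-1/2}c,q^{-1/2}d)$ and
\[
D=A(a,b)A(c',d'),\qquad
\delta_\lambda=q^{-|\lambda|}E_\lambda(ab)E_\lambda(cd/q).
\]
By Lemma \ref{TRI}, $D$ is triangular with diagonal $\delta_\lambda$.

\begin{prop}[{cf.\ \cite[Section 5]{R}}]\label{EIGEN}
We have $DP_\lambda=\delta_\lambda P_\lambda$.
\end{prop}

\begin{proof}
The identity is rational in the parameters. We may therefore take them real and
generic, with $0<q,t<1$ and $|a|,|b|,|c|,|d|<q^{1/2}$. Let $\Delta'$ and
$\langle\,,\rangle'$ correspond to $a',b',c',d'$. The function
$G=V_{a,b}\Delta$ equals
\begin{multline*}
\prod_i\frac{(qx_i^2,x_i^{-2};q)_\infty}
{(qax_i,qbx_i,cx_i,dx_i,a/x_i,b/x_i,c/x_i,d/x_i;q)_\infty}\\
\times\prod_{i<j}
\frac{(qx_ix_j,x_i^{-1}x_j^{-1},x_i/x_j,x_j/x_i;q)_\infty}
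{(qtx_ix_j,tx_i^{-1}x_j^{-1},tx_i/x_j,tx_j/x_i;q)_\infty}.
\end{multline*}
It has no poles on the tori $|x_1|=\cdots=|x_n|=\rho$ for
$1\leq\rho\leq q^{-1/2}$. The substitution $x_i\mapsto q^{-1/2}x_i^{-1}$ turns
it into $G'=V_{c',d'}\Delta'$. Using $W$-invariance, moving the contour to
$\rho=q^{-1/2}$ and making this substitution, we get
\begin{align*}
\langle A(a,b)g,f\rangle&=2^n\int G(x)\,g(q^{1/2}x)f(x)\\
&=2^n\int G'(x)\,g(x)f(q^{1/2}x)=\langle g,A(c',d')f\rangle'.
\end{align*}
Thus $\langle Dh,f\rangle=\langle A(c',d')h,A(c',d')f\rangle'$ is symmetric in
$h$ and $f$. An operator which is both symmetric and triangular is diagonal in
the orthogonal basis $\{P_\lambda\}$.
\end{proof}

\section{The ideal $J$ and admissible partitions}

From now on $t$ and $q$ are given by \eqref{SPEC}. Choose a square root of $q$
and put
\[
F=\C(u)(q^{1/2}),\qquad K=F(a,b,c,d),\qquad
\Lambda=K[x_1^{\pm1},\ldots,x_n^{\pm1}]^W.
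\]
By \eqref{RES}, $q$ is not a root of unity. We use arrows as in \cite{Ka2}.

\begin{defn}
For $v,w\in K^\times$, write $v\to w$ if $w=tq^sv$ for some $s\in\Z_{\geq0}$.
A \emph{wheel} is a cycle $v_1\to v_2\to\cdots\to v_{k+1}\to v_1$.
\end{defn}

By \eqref{RES}, the $k+1$ exponents $s$ in a wheel add up to $r-1$. So the
wheel condition says that $f(x)=0$ whenever $x_1,\ldots,x_{k+1}$ form a wheel.
Let $J\subset\Lambda$ be the ideal of elements satisfying it. By symmetry, an
element of $J$ vanishes as soon as any $k+1$ of the coordinates form a wheel.
For every $\mu\in\pi_n$ we have
\begin{equation}\label{CHAIN}
y_n(\mu)\to y_{n-1}(\mu)\to\cdots\to y_1(\mu).
\end{equation}

\begin{lem}\label{ADM}
\textup{(i)} If $\mu$ is not admissible, some $k+1$ coordinates of $y(\mu)$
form a wheel.

\textup{(ii)} If $\lambda$ is admissible, the coordinates of $y(\lambda)$ are
distinct, and no $k+1$ of them form a wheel. Moreover, $y(\nu)$ is a
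permutation of $y(\lambda)$ only for $\nu=\lambda$.
\end{lem}

\begin{proof}
(i) Choose $i$ with $s=r-1-(\mu_i-\mu_{i+k})\geq0$. Then
$y_{i+k}(\mu)=tq^sy_i(\mu)$, and this arrow closes a segment of \eqref{CHAIN}
into a wheel.

(ii) Write $y=y(\lambda)$. We claim that
\begin{equation}\label{DOWN}
y_j\to y_i\ \Longrightarrow\ i<j.
\end{equation}
Suppose that $y_i=tq^sy_j$ with $s\geq0$ and $i\geq j$. By \eqref{RES} there is
$l\geq1$ with $i-j+1=(k+1)l$ and $\lambda_j-\lambda_i+s=(r-1)l$. Then
$i-j\geq kl$ and $\lambda_j-\lambda_i<rl$, which contradicts admissibility.

By \eqref{DOWN} there is no cycle of arrows among the $y_i$. If $y_i=y_j$ with
$i<j$, then $y_i\to y_{j-1}$ by \eqref{CHAIN}, contrary to \eqref{DOWN}.
Finally, suppose $y_i(\nu)=y_{w(i)}$ for a permutation $w$. By \eqref{CHAIN}
and \eqref{DOWN}, $w$ is increasing. So $w$ is the identity and $\nu=\lambda$.
\end{proof}

\begin{cor}\label{SEP}
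If $\lambda$ is admissible and $\nu\neq\lambda$, then
$E_\nu(ab)\neq E_\lambda(ab)$ and $\delta_\nu\neq\delta_\lambda$.
\end{cor}

\begin{proof}
By Lemma \ref{ADM}, $E_\nu(z)$ and $E_\lambda(z)$ are different elements of
$F[z]$. Both have constant term $1$, so they are not proportional. Now use that
$a,b,c,d$ are indeterminates over $F$; for the second claim, set $c=0$.
\end{proof}

\begin{lem}\label{STAB}
For all $\alpha,\beta\in K$ we have $A(\alpha,\beta)J\subset J$.
\end{lem}

\begin{proof}
Let $f\in J$, and suppose $x_{i+1}=tq^{s_i}x_i$ with $s_i\geq0$ for
$i\in\Z/(k+1)$. By \eqref{RES}, $x_1,\ldots,x_{k+1}$ are distinct. Hence the
denominators in \eqref{OP} are nonzero for generic
$x_1,x_{k+2},\ldots,x_n$, and it suffices to consider such points. In the term
$\sigma$, the shift replaces $s_i$ by $s_i+(\sigma_{i+1}-\sigma_i)/2$. If all
these numbers are nonnegative, the shifted point contains a wheel and $f$
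vanishes there. Otherwise $s_i=0$ and $(\sigma_i,\sigma_{i+1})=(1,-1)$ for some
$i$. Then $V_{\alpha,\beta}(x^\sigma)$ has the factor $1-tx_i/x_{i+1}=0$.
\end{proof}

\section{The leading exponents of $J$}\label{LEAD}

Let $J_{\preceq\lambda}$ be the intersection of $J$ with the span of the
$\hm_\nu$, $\nu\preceq\lambda$. The operator $A(a,0)$ is triangular with the
nonzero diagonal $q^{-|\lambda|/2}$. So it is invertible on $\Lambda$ and on
each finite-dimensional space $J_{\preceq\lambda}$. Define
\[
B=A(a,b)A(a,0)^{-1},\qquad e_\lambda=E_\lambda(ab).
\]
Then $B$ preserves $J$ and is triangular with diagonal $e_\lambda$.

We now look at $B$ on the grid. Let $f\in\Lambda$ be nonzero and
$v\in K^\times$. Then $f$ cannot vanish at all the points $v\,y(\mu)$,
$\mu\in\pi_n$, because these points include products of $n$ arbitrarily large
finite sets. Let $o(f)$ be the least $\mu$ with $f(a\,y(\mu))\neq0$.

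\begin{lem}\label{GRID}
Let $f\in J$ be nonzero and $\mu=o(f)$. Then $\mu$ is admissible, and
$Bf-e_\mu f$ vanishes at $a\,y(\nu)$ for all $\nu\preceq\mu$.
\end{lem}

\begin{proof}
Write $f=A(a,0)g$ with $g\in J$, so that $Bf=A(a,b)g$. Let $\kappa$ be the
least partition with $g(q^{1/2}a\,y(\kappa))\neq0$. It is admissible by Lemma
\ref{ADM}(i). We evaluate $A(a,\beta)g$ at $x=a\,y(\nu)$ for $\nu\preceq\kappa$
and $\beta\in\{0,b\}$.

If $\nu$ is not admissible, the value is $0$ by Lemmas \ref{STAB} and
\ref{ADM}(i). Let $\nu$ be admissible. The coordinates of $y(\nu)$ are distinct
and $a$ is transcendental over $F$, so no denominator in \eqref{OP} vanishes at
$x$. The term $\sigma$ involves the value of $g$ at $q^{1/2}a\,y(\nu')$, where
$\nu'_i=\nu_i+(\sigma_i-1)/2$. If $\sigma\neq(1,\ldots,1)$, this term is zero,
for one of the following reasons.
\begin{itemize}
\item $\nu'$ is a partition. Then $\nu'\prec\nu\preceq\kappa$, and the value of
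$g$ is zero.
\item $\nu_n=0$ and $\sigma_n=-1$. Then the coefficient has the factor
$1-a/x_n=0$.
\item $\nu_i=\nu_{i+1}$ and $(\sigma_i,\sigma_{i+1})=(-1,1)$ for some $i$. Then
the coefficient has the factor $1-tx_{i+1}/x_i=0$.
\end{itemize}
The remaining term is
\[
E_\nu(a\beta)\,V_{a,0}(x)\,g(q^{1/2}x),
\]
and $V_{a,0}(x)\neq0$ because $a$ is transcendental over $F$.

Thus $A(a,\beta)g$ vanishes at $a\,y(\nu)$ for all $\nu\prec\kappa$, and its
value at $a\,y(\kappa)$ is $C\,E_\kappa(a\beta)$, where $C\neq0$ does not depend
on $\beta$. The case $\beta=0$ gives $\kappa=\mu$ and $C=f(a\,y(\mu))$. The case
$\beta=b$ then gives the lemma.
\end{proof}

\begin{lem}\label{EXIST}
For every admissible $\mu$ there is $f\in J$ with $o(f)=\mu$.
\end{lem}

\begin{proof}
Let $O$ be the $W$-orbit of $a\,y(\mu)$. The coordinates of its points are of
the form $(a\,y_i(\mu))^{\pm1}$. Since $a$ is transcendental over $F$, an arrow
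can only join two coordinates with the same exponent $\pm1$. Also, inversion
reverses arrows. So Lemma \ref{ADM}(ii) shows that $O$ meets none of the linear
subspaces \eqref{WHEEL} of $K^n$. By the same lemma, $O$ contains none of the
points $a\,y(\nu)$ with $\nu\prec\mu$.

As $K$ is infinite and $O$ is finite, each of these finitely many subspaces and
points lies in an affine hyperplane that misses $O$. Let $h$ be the product of
the equations of these hyperplanes. Then $f(x)=\prod_{w\in W}h(wx)$ is
$W$-invariant, vanishes wherever $h$ does, and is nonzero at $a\,y(\mu)$.
\end{proof}

\begin{prop}\label{KEY}
The set $L$ of leading exponents of nonzero elements of $J$ is the set of
admissible partitions.
\end{prop}

\begin{proof}
For any $\lambda\in\pi_n$, the space $J_{\preceq\lambda}$ has a basis with one
element of leading exponent $\nu$ for each $\nu\in L$, $\nu\preceq\lambda$.
Hence the characteristic polynomial of $B$ on this space is
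\[
\chi_\lambda(X)=\prod_{\nu\in L,\ \nu\preceq\lambda}(X-e_\nu).
\]

Let $\lambda\in L$. Then there is a nonzero $f\in J$ with $Bf=e_\lambda f$. By
Lemma \ref{GRID}, $\mu=o(f)$ is admissible, and evaluation at $a\,y(\mu)$ gives
$e_\lambda=e_\mu$. By Corollary \ref{SEP}, $\lambda=\mu$.

Conversely, let $\mu$ be admissible. Take $f\in J$ with $o(f)=\mu$, and let
$\lambda$ be its leading exponent, so that $\chi_\lambda(B)f=0$. By Lemma
\ref{GRID}, if $e\neq e_\mu$, then $B-e$ maps the set of nonzero $g\in J$ with
$o(g)=\mu$ into itself. Hence $e_\nu=e_\mu$ for some $\nu\in L$. By Corollary
\ref{SEP}, $\mu=\nu\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $\lambda$ be admissible. As in \cite[Lemma 2.1]{Ka1}, we use a spectral
projection,
\[
\Pi=\prod_{\nu\prec\lambda}\frac{D-\delta_\nu}{\delta_\lambda-\delta_\nu}.
\]
By triangularity and the Cayley-Hamilton theorem, its numerator annihilates
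every $\hm_\nu$ with $\nu\prec\lambda$. So for generic parameters Proposition
\ref{EIGEN} gives $\Pi\hm_\lambda=\Pi P_\lambda=P_\lambda$. By Lemma \ref{TRI},
the coefficients of $\prod_{\nu\prec\lambda}(\delta_\lambda-\delta_\nu)P_\lambda$
therefore lie in $\C[t,q^{\pm1/2},a,b,c,d]$. Being rational in $q$, they lie in
$\C[t,q^{\pm1},a,b,c,d]$. The factors $\delta_\lambda-\delta_\nu$ remain nonzero
at \eqref{SPEC} by Corollary \ref{SEP}. Hence $P_\lambda$ has no pole there,
and $P_\lambda=\Pi\hm_\lambda$ holds after specialization.

By Proposition \ref{KEY}, $J$ contains an element
$f=\hm_\lambda+\sum_{\nu\prec\lambda}c_\nu\hm_\nu$. Since $D$ preserves $J$ by
Lemma \ref{STAB}, we obtain
\[
P_\lambda=\Pi\hm_\lambda=\Pi f\in J.
\]

The specialized $P_\lambda$ have distinct leading exponents, so they are
linearly independent. Any nonzero $f\in J$ has an admissible leading exponent
$\lambda$, again by Proposition \ref{KEY}. Subtracting a multiple of $P_\lambda$
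lowers the leading exponent, and finitely many such steps reduce $f$ to zero.
If $f$ has coefficients in $\C(u,a,b,c,d)$, so do all the multiples used. The
last assertion follows because an element with leading exponent $\lambda$ has
degree $\lambda_1$ in each variable.
\end{proof}

\begin{rem}
The specialization entered only through \eqref{RES}. So the theorem also holds
when $u$ is any nonzero complex number other than a root of unity, with
$a,b,c,d$ kept as indeterminates.
\end{rem}

\section{Application to Macdonald symmetric polynomials}

The argument also gives the theorem of \cite{FJMM} recalled in the
introduction, and here no operator has to be inverted. Let $z$ be an
indeterminate, and work with symmetric polynomials over $\C(u,z)$. For
$I\subset\{1,\ldots,n\}$, let $T_I$ multiply the variables $x_i$, $i\in I$, by
$q$, and put
\[
U_I=t^{\binom{|I|}{2}}\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}.
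\]
We replace $D$ by Macdonald's operator and $B$ by an operator of Knop-Sahi type
\cite{KS,Kn}:
\[
D^A=\sum_I(-z)^{|I|}U_IT_I,\qquad
B^A=\sum_I\prod_{i\in I}(x_i^{-1}-z)\prod_{j\notin I}(1-x_j^{-1})\,
U_IT_{I^c}^{-1}.
\]
The operator $D^A$ is triangular, and the Macdonald polynomial indexed by
$\lambda$ is its eigenfunction with eigenvalue $E_\lambda(z)$
\cite[Ch.~VI, \S\S3--4]{Mac}. The operator $B^A$ preserves symmetric
polynomials: the poles at $x_i=x_j$ cancel by symmetry, and the pole at $x_j=0$
cancels between the terms $I$ and $I\cup\{j\}$, $j\notin I$. The expansion in
Lemma \ref{TRI} shows that $B^A$ is triangular with diagonal
$q^{-|\lambda|}E_\lambda(z)$. Both operators preserve the wheel condition by
the proof of Lemma \ref{STAB}, where $i\in I$ plays the role of $\sigma_i=1$.

Now use the grid $y(\nu)$ in place of $a\,y(\nu)$, and let $\nu$ be admissible.
The term $I$ of $(B^Af)(y(\nu))$ involves $f(y(\nu'))$, where $\nu'$ is obtained
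from $\nu$ by lowering the parts outside $I$ by one. If $\nu'$ is not a
partition, its coefficient has a vanishing factor $1-x_n^{-1}$ or
$tx_{i+1}-x_i$. For $I=\{1,\ldots,n\}$ the coefficient is
$q^{-|\nu|}E_\nu(z)$. Hence Lemma \ref{GRID} holds for $B^A$ with
$e_\mu=q^{-|\mu|}E_\mu(z)$. Corollary \ref{SEP}, Lemma \ref{EXIST}, Proposition
\ref{KEY} and the final projection then apply with $\mathfrak{S}_n$ in place
of $W$.

\end{document}
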